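\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\he}{\mathbb{H}}
\newcommand{\hel}{\mathfrak{h}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\pp}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hn}{\widehat\nabla}

\begin{document}
\title{A short proof of Stokes' Theorem in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

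\begin{abstract}
We give a short proof of Stokes' Theorem for Rumin forms on $C^1_\he$-regular submanifolds with boundary, a result of Di Marco, Julia, Nicolussi Golo and Vittone. A single mollification of the defining functions reduces it to the classical theorem, even in the critical dimension, where we allow the approximating boundaries to be non-horizontal.
\end{abstract}

\maketitle

\section{Introduction}
For an oriented manifold with boundary $M$ and a compactly supported form $\omega$, Stokes' formula reads
\[
\int_M d\omega=\int_{\pp M}\omega .
\]
M.~Di Marco, A.~Julia, S.~Nicolussi Golo and D.~Vittone~\cite{DJNV} proved that it remains true in the sub-Riemannian Heisenberg group $\he^n$, once manifolds and forms are replaced by their intrinsic counterparts. This note gives a short proof of their theorem in all dimensions.

The intrinsic manifolds are the \emph{$C^1_\he$-regular submanifolds} of B.~Franchi, R.~Serapioni and F.~Serra Cassano~\cite{FSSC}. In dimension $m\le n$ they are the $C^1$ submanifolds that are horizontal, i.e., on which the contact form $\theta$ vanishes. In codimension $k\le n$ they are non-critical zero sets of $\R^k$-valued maps with continuous horizontal derivatives. Such maps need not be differentiable in the vertical direction $T$, and their zero sets may be Euclidean fractals. The intrinsic forms are those of M.~Rumin's complex~\cite{rumin}, whose differential $d_c$ has order two on $n$-forms and order one otherwise. We write $\D^j_\he(O)$ for the Rumin $j$-forms with compact support in an open set $O$. Section~\ref{sec_prelim} recalls these notions and the integral that pairs them.

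The following definition comes from~\cite[Definition 3.1]{DJNV}; here the boundary may be empty.

\begin{defi}\label{def_bound}
Let $O\subset\he^n$ be open, let $S\subset O$ be an $m$-dimensional $C^1_\he$-regular submanifold and put $\pp S\ceq(O\cap\overline S)\setminus S$. We call $S$ a \emph{submanifold with boundary in $O$} if
\begin{enumerate}[label=(\arabic*)]
\item $\pp S$ is a $C^1_\he$-regular submanifold of dimension $m-1$;
\item near each $p\in\pp S$, the set $\overline S$ is contained in an $m$-dimensional $C^1_\he$-regular submanifold $S'$ such that $p$ lies in the closure of $S'\setminus\overline S$.
\end{enumerate}
\end{defi}

\begin{teo}[{\cite[Theorems 1.2 and 5.1]{DJNV}}]\label{thm_main}
Let $1\le m\le 2n+1$, let $O\subset\he^n$ be open and let $S$ be an oriented $m$-dimensional $C^1_\he$-regular submanifold with boundary in $O$. Give $\pp S$ the induced orientation. Then
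\begin{equation}\label{eq_stokes}
\int_S d_c\omega=\int_{\pp S}\omega\qquad\text{for every }\omega\in\D^{m-1}_\he(O).
\end{equation}
\end{teo}

In~\cite{DJNV} the measures of $S$ and $\pp S$ are assumed to be locally finite. This is automatic, see Remark~\ref{rem_finite}.

The hard case is the \emph{critical} one, $m=n+1$, where a possibly fractal $S$ has a horizontal $C^1$ boundary. In $\he^1$ a version of it goes back to B.~Franchi, N.~Tchou and M.~C.~Tesi~\cite[Theorem 5.3]{FTT}. For submanifolds with Euclidean regularity it follows from the classical theorem; see~\cite{JP,MT}, which deal with more general groups. The only earlier proof of the full statement that we know of is the one in~\cite{DJNV}, whose results are surveyed in~\cite{DV}. There $S$ is approximated by $C^1$ submanifolds whose boundary is exactly $\pp S$. To build them, one first constructs a global defining function that is smooth off its zero set, using Whitney's theorem in $\he^n$ and the theory of intrinsic Lipschitz graphs. One then produces a second defining function along $\pp S$ by the Euclidean Whitney theorem, and glues the two in an eight-step argument~\cite[Lemma 4.2]{DJNV}.

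None of this is needed if one gives up horizontality of the approximating boundaries. Write $S'=\{f=0\}$ as a graph, so that $S$ is the part lying over a domain $E$. Mollify $f$ at scale $\ve$, and apply the classical theorem to the part of $\{f_\ve=0\}$ lying over \emph{the same} domain $E$. Its boundary fails to be horizontal by $O(\ve)$, while the vertical derivative $Tf_\ve$ is $o(1/\ve)$. These two quantities enter the tangent vectors of the boundary only through their product. Hence the boundaries converge to $\pp S$ in the Euclidean $C^1$ sense, and the formula passes to the limit. This observation, Lemma~\ref{lem_key}, is the new point of the paper. The balance between a small error and a large derivative is of the kind familiar from commutator estimates such as that of~\cite{CET}.

The other ingredients are adapted from earlier work. Mollification of defining functions goes back to~\cite{FSSC01,FSSC}, and the agreement of intrinsic and classical integrals on smooth submanifolds to~\cite[Lemma 3.31]{vittone}. The connectedness argument of Lemma~\ref{lem_side} and the plan of the non-critical case are those of~\cite{DJNV}. From that paper we take definitions but no results. Besides the basic facts listed in Section~\ref{sec_prelim}, the only sub-Riemannian theorem we use is the area formula, which already underlies the definition of the integral.

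\section{Notation and preliminary results}\label{sec_prelim}
\subsection{Heisenberg groups}
We use polarized coordinates\footnote{They are obtained from the exponential coordinates of~\cite{DJNV} by adding $\frac12\langle x,y\rangle$ to the last one.} $(x,y,t)\in\R^n\times\R^n\times\R$ on $\he^n$, in which
\[
(x,y,t)\cdot(x',y',t')=(x+x',\,y+y',\,t+t'+\langle x,y'\rangle),\qquad \delta_\ve(x,y,t)=(\ve x,\ve y,\ve^2t).
\]
The left-invariant vector fields and the contact form are
\[
X_j=\pp_{x_j},\qquad Y_j=\pp_{y_j}+x_j\pp_t,\qquad T=\pp_t,\qquad \theta=dt-\textstyle\sum_j x_j\,dy_j .
\]
The frame $X_1,\dots,Y_n,T$ is declared orthonormal. Its dual coframe is $dx_1,\dots,dy_n,\theta$, with volume form $\vol$. We put $\hel_1\ceq\spa(X_1,\dots,Y_n)$ and $Q\ceq 2n+2$. Spherical Hausdorff measures $\s^j$ refer to a fixed left-invariant, homogeneous, rotationally invariant distance, and $\|p\|$ is the distance from $p$ to $0$.

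A \emph{rotation} is an automorphism of $\he^n$ that fixes $T$ and is unitary on $\hel_1\equiv\mathbb C^n$. Rotations act transitively on orthonormal $k$-tuples of commuting vectors of $\hel_1$. Theorem~\ref{thm_main} is invariant under rotations and left translations.

Given $0\le k\le n$ and $m=2n+1-k$, we write points as $(v,w)\in\R^k\times\R^m$, with $v=(x_1,\dots,x_k)$, and set
\[
\pi(v,w)\ceq w,\qquad dw\ceq dx_{k+1}\wedge\dots\wedge dx_n\wedge dy_1\wedge\dots\wedge dy_n\wedge dt .
\]
Note that $\theta\wedge dw=0$. Since $(0,w)\cdot(v,0)=(v,w)$, the intrinsic graphs of~\cite{FSSC} for this orthogonal splitting are just the ordinary graphs $v=\phi(w)$.

\subsection{\texorpdfstring{$C^1_\he$}{C1H}-regular functions and submanifolds}
A continuous function $f$ on an open set is \emph{of class $C^1_\he$} if its distributional derivatives $X_jf$, $Y_jf$ are continuous. We put $d_\he f\ceq\sum_j(X_jf\,dx_j+Y_jf\,dy_j)$, so that $df=d_\he f+(Tf)\theta$ when $f$ is smooth. With the homomorphism $L_p(x,y,t)\ceq\sum_j(x_jX_jf(p)+y_jY_jf(p))$, Taylor's formula
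\begin{equation}\label{eq_taylor}
f(p\cdot z)=f(p)+L_p(z)+o(\|z\|)\qquad\text{as }z\to0
\end{equation}
holds locally uniformly in $p$; see e.g.~\cite[Proposition 2.4]{JNV}.

A $C^1_\he$-regular submanifold of dimension $m\le n$ is an embedded $C^1$ submanifold on which $\theta$ vanishes, see~\cite[Theorem 3.5]{FSSC}. Then $d\theta$ vanishes on it too, because pull-back by a $C^1$ map commutes with $d$ in the sense of distributions. Thus its tangent spaces are abelian subspaces of $\hel_1$.

A $C^1_\he$-regular submanifold $S$ of codimension $k\le n$, and dimension $m=2n+1-k$, is locally the zero set of a \emph{defining function}: an $\R^k$-valued map $f$ of class $C^1_\he$ such that
\[
\lambda_f\ceq d_\he f_1\wedge\dots\wedge d_\he f_k\neq0 .
\]
For $k=0$ this means that $S$ is open; empty products and determinants equal $1$. An \emph{orientation} of $S$ is a continuous unit $m$-vector field $t^\he_S$ spanning $\ker d_\he f$. We write $\hn f\ceq(X_jf_i)_{i,j\le k}=\pp f/\pp v$.

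\begin{rem}\label{rem_normal}
Let $f$ be a defining function near $0$. By~\cite[Proposition 3.25]{FSSC}, a fact of symplectic linear algebra, $d_\he f(0)$ is injective on some abelian $k$-dimensional subspace $V\subset\hel_1$. After rotating any orthonormal basis of $V$ to $X_1,\dots,X_k$, the matrix $\hn f(0)$ is invertible. Multiplying $f$ by its inverse, we obtain $\hn f(0)=\Id$. It then follows from Lemma~\ref{lem_graph}(ii) below, or from~\cite[Theorem 3.27]{FSSC}, that $S$ is a topological $m$-manifold.
\end{rem}

\subsection{The Rumin complex}\label{sub_rumin}
A Rumin form of degree $j\le n$ is a smooth $j$-form modulo forms $\theta\wedge\eta+d\theta\wedge\mu$. A Rumin form of degree $j\ge n+1$ is a smooth $j$-form $\alpha$ with $\theta\wedge\alpha=d\theta\wedge\alpha=0$. In degrees $j\ne n$, the differential $d_c$ is induced by $d$. In degree $n$, any representative of $\omega$ can be corrected by a form $\theta\wedge\eta$, without enlarging its support, into a form $\beta$ with $\theta\wedge d\beta=0$, and one sets $d_c\omega\ceq d\beta$; see~\cite{rumin} or~\cite[Section 3.2]{vittone}.

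We only need the following consequence. Every $\omega\in\D^{m-1}_\he(U)$ is represented by an ordinary smooth form $\beta$ with compact support in $U$ such that $d\beta$ represents $d_c\omega$ and
\begin{equation}\label{eq_beta}
\theta\wedge d\beta=0\quad\text{if }m\ge n+1,\qquad\qquad\theta\wedge\beta=0\quad\text{if }m\ge n+2 .
\end{equation}

\subsection{Integration on \texorpdfstring{$C^1_\he$}{C1H}-regular submanifolds}
In dimension $m\le n$, the integral of a Rumin form is the classical integral of any representative. In codimension $0$ it is again the classical integral. In codimension $1\le k\le n$ one sets
\[
\int_S\alpha\ceq\frac1{C_{n,k}}\int_S\langle t^\he_S|\alpha\rangle\,d\s^{Q-k},
\]
where $C_{n,k}$ is the constant in the following area formula.\footnote{In~\cite{CM} the distance is arbitrary, and $1/C_{n,k}$ is replaced by the spherical factor of the tangent plane. Up to normalization, this is the largest Euclidean area, in exponential coordinates, of a section of the unit ball parallel to that plane. For a rotationally invariant distance the ball is $O(2n)$-invariant, so the factor is the same for all vertical $m$-planes.}

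\begin{teo}[{\cite[Theorem 1.1]{CM}, after \cite[Theorem 4.1]{FSSC}}]\label{thm_area}
Let $1\le k\le n$. Let $f$ be a defining function with $\det\hn f>0$ whose zero set is $\Phi(A)$, where $A\subset\R^m$ is open and $\Phi(w)=(\phi(w),w)$ is continuous. Then
\[
\s^{Q-k}(\Phi(E))=C_{n,k}\int_E\frac{|\lambda_f|}{\det\hn f}\circ\Phi\;d\Leb^m\qquad\text{for all Borel sets }E\subset A,
\]
where $C_{n,k}>0$ depends only on $n$, $k$ and the distance.
\end{teo}

If $\lambda$ is a product of $k$ independent covectors and $\tau$ is a unit $m$-vector spanning their common kernel, then
\begin{equation}\label{eq_linalg}
\lambda\wedge\alpha=\pm|\lambda|\,\langle\tau|\alpha\rangle\,\vol\qquad\text{for all $m$-covectors }\alpha,
\end{equation}
with a sign independent of $\alpha$. Moreover $\lambda_f\wedge dw=(\det\hn f)\,\vol$. So the condition $\langle t^\he_{\Phi(A)}|dw\rangle>0$ defines an orientation of $\Phi(A)$, the \emph{graph orientation}, and for it Theorem~\ref{thm_area} gives
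\begin{equation}\label{eq_area}
\int_{\Phi(E)}\alpha=\int_E\frac{\lambda_f\wedge\alpha}{\lambda_f\wedge dw}\circ\Phi\;d\Leb^m .
\end{equation}
The fraction is a ratio of top-degree forms. Formula~\eqref{eq_area} trivially holds for $k=0$ as well.

\begin{rem}\label{rem_finite}
Compact pieces of $C^1_\he$-regular submanifolds have finite measure, by Theorem~\ref{thm_area} in low codimension and by~\cite[Theorem 3.5]{FSSC} in low dimension. In Definition~\ref{def_bound}, $S$ is locally closed, so $\pp S$ is closed in $O$; and near a point of $\pp S$ the set $S$ lies in $S'$. Hence $S$ and $\pp S$ have locally finite measure in $O$.
\end{rem}

\section{\texorpdfstring{$C^1_\he$}{C1H}-regular submanifolds with boundary}
By Brouwer's invariance of domain, a $C^1_\he$-regular submanifold contained in another one of the same dimension is open in it. This implies that $S$ lies on one side of its boundary, whatever its dimension.

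\begin{lem}\label{lem_side}
Let $S,p,S'$ be as in Definition~\ref{def_bound}, and let $U\subset O$ be an open neighbourhood of $p$ with $U\cap\overline S\subset S'$. Let $\Phi:I\times A'\to U\cap S'$ be a homeomorphism, where $I$ is an open interval and $A'\subset\R^{m-1}$ an open ball. Suppose that $\Phi^{-1}(\pp S)$ is the graph of a continuous function $\psi:A'\to I$. Then, for some $\sigma\in\{1,-1\}$,
\[
\Phi^{-1}(S)=\{(s,w')\in I\times A':\sigma(s-\psi(w'))<0\}.
\]
\end{lem}
\begin{proof}
The set $(U\cap S')\setminus\pp S$ has two components, corresponding to the two sides of the graph. In it, $U\cap S$ is open by invariance of domain, and closed because it is the trace of $\overline S$. It is not empty, as $p\in\overline S$. It is not everything, by condition (2) of Definition~\ref{def_bound}.
\end{proof}

\subsection{Boundary orientation}\label{sub_or}
We recall the convention of~\cite[Section 3.1]{DJNV}. For $m\le n$ it is the classical one. In codimension $k\le n$, extend $t^\he_S$ to $\pp S$ by continuity. The \emph{induced orientation} is the continuous unit tangent $(m-1)$-vector field $t^\he_{\pp S}$ such that, at each $p\in\pp S$,
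\begin{equation}\label{eq_or}
\nu\wedge t^\he_{\pp S}(p)\ \text{ is a positive multiple of }\ t^\he_S(p).
\end{equation}
Here $\nu$ is an \emph{outward} vector at $p$, in the following sense.
\begin{enumerate}[label=(\alph*)]
\item If $k<n$, write $S=\{f=0,\ g<0\}$ near $p$, with $(f,g)$ a defining function for $\pp S$. A vector $\nu\in\ker d_\he f(p)$ is outward if $\langle\nu|d_\he g(p)\rangle>0$.
\item If $k=n$, translate and rotate so that $p=0$ and $T_0\pp S=\spa(Y_1,\dots,Y_n)$. Near $0$, the map $\pi(x,y,t)=(y,t)$ sends $\pp S$ onto a graph $t=\gamma(y)$ and $S$ onto one side of it. Then $\nu=T$ for the lower side and $\nu=-T$ for the upper side.
\end{enumerate}
We will obtain these local descriptions in Section~\ref{sec_proof}. The consistency of the convention also follows from the proof, see Remark~\ref{rem_or}.

\section{Approximation by smooth graphs}
Fix $K\in C^\infty_c(\he^n)$ with $\int K\,d\Leb^{2n+1}=1$. For $f$ of class $C^1_\he$ and $\ve\ge0$ let
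\[
f_\ve(p)\ceq\int f(p\cdot\delta_\ve z)\,K(z)\,dz .
\]
Thus $f_\ve=f$ for $\ve=0$, and on a relatively compact open subset of the domain $f_\ve$ is smooth for small $\ve>0$. The order of the factors matters: the point $p\cdot\delta_\ve z$ is at distance $O(\ve)$ from $p$, while $\delta_\ve z\cdot p$ in general is not. The next estimates are standard.

\begin{lem}\label{lem_moll}
As $\ve\to0^+$ we have, locally uniformly,
\[
f_\ve-f=O(\ve),\qquad d_\he f_\ve\to d_\he f,\qquad\ve\,Tf_\ve\to0 .
\]
\end{lem}
\begin{proof}
By~\eqref{eq_taylor}, $R_{p,\ve}(z)\ceq\ve^{-1}(f(p\cdot\delta_\ve z)-f(p))-L_p(z)$ tends to $0$ locally uniformly in $(p,z)$. Since $L_p$ is a homomorphism and Lebesgue measure is left-invariant,
\[
\frac{f_\ve(p\cdot\delta_\ve q)-f(p)}{\ve}=L_p(q)+\int L_p(z)K(z)\,dz+\int R_{p,\ve}(z)\,K(q^{-1}\cdot z)\,dz .
\]
The last integral tends to $0$ together with its derivatives in $q$. Setting $q=0$ gives the first claim. Now apply $X_j$, $Y_j$, $T$ in the variable $q$, at $q=0$. The left-hand side yields $X_jf_\ve(p)$, $Y_jf_\ve(p)$, $\ve Tf_\ve(p)$, and $L_p$ yields $X_jf(p)$, $Y_jf(p)$, $0$.
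\end{proof}

\begin{lem}\label{lem_graph}
Let $0\le k\le n$, and let $f$ be an $\R^k$-valued $C^1_\he$ map near $0$ with $f(0)=0$ and $\hn f(0)=\Id$. Let $B$ be a small enough open Euclidean ball centred at $0$. Then the following hold for every small enough open neighbourhood $A$ of $0$ in $\R^m$ and all small $\ve\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\langle f_\ve(v,w)-f_\ve(v',w),v-v'\rangle\ge\frac12|v-v'|^2$ whenever $(v,w),(v',w)\in B$.
\item For each $w\in A$, the map $f_\ve$ has exactly one zero $\Phi_\ve(w)=(\phi_\ve(w),w)$ in $B\cap\pi^{-1}(w)$. The map $\Phi\ceq\Phi_0$ is continuous, $\Phi_\ve$ is smooth for $\ve>0$, and $\sup_A|\Phi_\ve-\Phi|=O(\ve)$.
\item Let $\alpha$ be a smooth $m$-form on $\he^n$ with $\theta\wedge\alpha=0$, and let $E_\ve,E\subset A$ be Borel sets with $\Leb^m(E_\ve\triangle E)\to0$. Then, for the graph orientation,
\[
\lim_{\ve\to0^+}\int_{E_\ve}\Phi_\ve^*\alpha=\int_{\Phi(E)}\alpha .
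\]
\end{enumerate}
\end{lem}
\begin{proof}
Take $B$, of radius $2r$, so small that $\hn f-\Id$ has operator norm at most $\frac14$ on $\overline B$. By Lemma~\ref{lem_moll}, for small $\ve$ the norm of $\hn f_\ve-\Id$ is at most $\frac12$ there. So $v\mapsto v-f_\ve(v,w)$ is $\frac12$-Lipschitz on each slice of $B$, which gives (i).

Take $A$ and $\ve$ so small that $|w|<r$ and $|f_\ve(0,w)|\le r/2$ for $w\in A$. The contraction above then maps $\{|v|\le r\}$ into itself, so it has a fixed point $\phi_\ve(w)$. By (i) there is no other zero in the slice, and
\[
|\phi_\ve(w)-v|\le2|f_\ve(v,w)|\qquad\text{for }|v|\le r .
\]
With $\ve=0$ and $v=\phi_0(w_0)$, this shows that $\Phi$ is continuous at $w_0$. With $v=\phi_0(w)$, it gives $|\Phi_\ve-\Phi|\le2\sup_B|f_\ve-f|=O(\ve)$. Smoothness follows from the classical implicit function theorem. This proves (ii).

For $\ve>0$, the tangent space of $\Phi_\ve(A)$ is $\ker df_\ve$, and $\Phi_\ve^*dw=dw$. Hence~\eqref{eq_linalg}, with $\lambda=d(f_\ve)_1\wedge\dots\wedge d(f_\ve)_k$, gives
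\[
\Phi_\ve^*\alpha=\Big(\frac{\lambda\wedge\alpha}{\lambda\wedge dw}\circ\Phi_\ve\Big)\,dw=\Big(\frac{\lambda_{f_\ve}\wedge\alpha}{\lambda_{f_\ve}\wedge dw}\circ\Phi_\ve\Big)\,dw .
\]
The second equality holds because $\lambda-\lambda_{f_\ve}$ is a multiple of $\theta$, while $\theta\wedge\alpha=\theta\wedge dw=0$. Only horizontal derivatives of $f_\ve$ remain, and $\det\hn f_\ve\ge2^{-k}$. By Lemma~\ref{lem_moll} and (ii), the coefficient converges uniformly on $A$ to the integrand of~\eqref{eq_area}. This proves (iii).
\end{proof}

In the critical codimension, where $v=x$ and $w=(y,t)$, the convergence improves along horizontal submanifolds.

\begin{lem}\label{lem_key}
In Lemma~\ref{lem_graph}, let $k=n$. Let $A'\subset\R^n$ be open, and let $c:A'\to\Phi(A)$ be a $C^1$ map of the form $c(y)=(a(y),y,\gamma(y))$ with $c^*\theta=0$. Then the maps $c_\ve(y)\ceq\Phi_\ve(y,\gamma(y))$ converge to $c$ uniformly, together with their first derivatives.
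\end{lem}
\begin{proof}
Write $c_\ve(y)=(a_\ve(y),y,\gamma(y))$. By Lemma~\ref{lem_graph}(ii), $a_\ve-a=O(\ve)$. The condition $c^*\theta=0$ means that $\nabla\gamma=a$. So, in the left-invariant frame at the point $c_\ve(y)$,
\[
\pp_jc_\ve=\sum_i(\pp_ja_\ve)_i\,X_i+Y_j+(a-a_\ve)_j\,T .
\]
Differentiating $f_\ve\circ c_\ve=0$ therefore gives
\[
\pp_ja_\ve=-(\hn f_\ve)^{-1}\big(Y_jf_\ve+(a-a_\ve)_j\,Tf_\ve\big),
\]
with the derivatives of $f_\ve$ evaluated at $c_\ve$. By Lemma~\ref{lem_moll}, $(a-a_\ve)_jTf_\ve=O(\ve)\,o(1/\ve)\to0$, and $\pp_ja_\ve$ converges uniformly to $-((\hn f)^{-1}Y_jf)\circ c$. Since $a_\ve\to a$, this limit is $\pp_ja$.
\end{proof}

\section{Proof of Stokes' Theorem}\label{sec_proof}
\begin{proof}[Proof of Theorem~\ref{thm_main}]
Both sides of~\eqref{eq_stokes} are linear in $\omega$, and they vanish if the support of $\omega$ misses $\overline S$. By a partition of unity, it suffices to find for each $p\in O\cap\overline S$ a neighbourhood $U$ such that~\eqref{eq_stokes} holds for $\omega\in\D^{m-1}_\he(U)$. We may assume $p=0$. With $\beta$ as in Section~\ref{sub_rumin}, we must show that
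\[
\int_Sd\beta=\int_{\pp S}\beta .
\]

\emph{Case 1: $m\le n$.}
Near a boundary point, $\pp S$ is a $C^1$ hypersurface of the $C^1$ manifold $S'$. Lemma~\ref{lem_side}, applied to a chart that flattens $\pp S$, shows that $S\cup\pp S$ is a classical $C^1$ manifold with boundary. So the classical theorem applies.

\medskip
From now on $k=2n+1-m\le n$. If $0\in S$, put $S'\ceq S$. In each remaining case we choose a defining function $f$ of $S'$ with $\hn f(0)=\Id$. We apply Lemma~\ref{lem_graph} with $B\subset O$ so small that $B\cap\overline S\subset B\cap S'=B\cap\{f=0\}$, and we take $U\ceq B\cap\pi^{-1}(A)$. Then $\Phi:A\to U\cap S'$ is a homeomorphism, and $\Phi_\ve^*\beta$ has compact support in $A$. In each case $U\cap S$ will be connected. Reversing the orientations of both $S$ and $\pp S$ if necessary, we may therefore assume that $U\cap S$ has the graph orientation.

\medskip
\emph{Case 2: $0\in S$.}
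Choose $f$ by Remark~\ref{rem_normal}. The set $U$ misses $\pp S$, and by~\eqref{eq_beta} and Lemma~\ref{lem_graph}(iii)
\[
\int_Sd\beta=\lim_{\ve\to0^+}\int_Ad(\Phi_\ve^*\beta)=0 .
\]

\emph{Case 3: $0\in\pp S$ and $k<n$.}
Let $f$ be a defining function of $S'$. Among the $k+1$ components of a defining function of $\pp S$, pick one, $g$, such that $F\ceq(f,g)$ satisfies $\lambda_F(0)\ne0$. Near $0$ we have $\pp S\subset\{F=0\}$. By invariance of domain the two sets agree in $B$, if $B$ is small.

Normalize $F$ as in Remark~\ref{rem_normal}, taking the last basis vector of $V$ in $\ker d_\he f(0)$. Then $X_{k+1}f(0)=0$, so $\hn F(0)$ and its inverse are block lower triangular. We thus achieve $\hn F(0)=\Id$ with the first $k$ components of $F$ still defining $S'$, and we keep the names $f,g$.

Write $w=(x_{k+1},w')$, and apply Lemma~\ref{lem_graph} to $f$ and to $F$ with the same ball $B$. We get maps $\Phi_\ve$ on $A=I\times A'$ and $\Psi_\ve$ on $A'$, where $I$ is an interval and $A'$ a ball. Let $\psi_\ve$ be the $x_{k+1}$-component of $\Psi_\ve$, and shrink $A'$ so that $\psi_0(A')\Subset I$. Uniqueness of the zeros of $f_\ve$ gives
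\begin{equation}\label{eq_nested}
\Psi_\ve(w')=\Phi_\ve(\psi_\ve(w'),w')\qquad\text{for all small }\ve\ge0 .
\end{equation}
In particular $\Phi^{-1}(\pp S)$ is the graph of $\psi_0$. By Lemma~\ref{lem_side} there is a sign $\sigma$ such that
\[
U\cap S=\Phi(E_0),\qquad\text{where }E_\ve\ceq\{w\in A:\sigma(x_{k+1}-\psi_\ve(w'))<0\}.
\]

Next we identify the induced orientation. Apply Lemma~\ref{lem_graph}(i) to $F$ at the points $\Phi(w)$ and $\Psi_0(w')$:
\[
g(\Phi(w))\,(x_{k+1}-\psi_0(w'))\ge\tfrac12|\Phi(w)-\Psi_0(w')|^2 .
\]
Hence $S=\{f=0,\ \sigma g<0\}$ in $U$, and $\sigma X_{k+1}$ is outward at $0$. By~\eqref{eq_or}, at $0$ we have $\sigma\langle t^\he_{\pp S}|dw'\rangle=\langle\sigma X_{k+1}\wedge t^\he_{\pp S}|dw\rangle>0$. So the connected set $U\cap\pp S=\Psi_0(A')$ carries $\sigma$ times its graph orientation.

The classical theorem on $E_\ve$, together with~\eqref{eq_nested}, gives
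\[
\int_{E_\ve}\Phi_\ve^*d\beta=\sigma\int_{A'}\Psi_\ve^*\beta\qquad\text{for small }\ve>0 .
\]
Since $\psi_\ve\to\psi_0$ uniformly, $\Leb^m(E_\ve\triangle E_0)\to0$. By~\eqref{eq_beta}, Lemma~\ref{lem_graph}(iii) applies to both sides, which converge to $\int_Sd\beta$ and $\int_{\pp S}\beta$.

\medskip
\emph{Case 4: $0\in\pp S$ and $k=n$.}
The space $T_0\pp S$ is abelian, so after a rotation it equals $\spa(Y_1,\dots,Y_n)$. Then, in a small ball $B$, the boundary $\pp S$ is parametrized by a $C^1$ map $c(y)=(a(y),y,\gamma(y))$ with $c(0)=0$ and $a(y)=o(|y|)$. Horizontality gives $\nabla\gamma=a$, whence $\|c(y)\|=O(|y|)$. If $f$ defines $S'$, then $f\circ c=0$ and~\eqref{eq_taylor} force $Y_jf(0)=0$ for all $j$. So $\hn f(0)$ is invertible, and we may assume that it is $\Id$.

Take $A=A'\times I$, with $I$ an interval and $A'\subset\R^n$ a ball so small that $c(A')\subset B$ and $\gamma(A')\subset I$. Then $\Phi^{-1}(\pp S)$ is the graph $\Gamma$ of $\gamma|_{A'}$. By Lemma~\ref{lem_side} there is a sign $\sigma$ such that
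\[
U\cap S=\Phi(E),\qquad\text{where }E\ceq\{(y,t)\in A:\sigma(t-\gamma(y))<0\}.
\]
Orient $\Gamma$ as the boundary of the $C^1$ domain $E$ in $A$. At the origin, $t^\he_S=Y_1\wedge\dots\wedge Y_n\wedge T$ is the standard orientation of the $(y,t)$-space, the outer normal of $E$ is $\sigma T$, and the differential of $\Phi|_\Gamma$ is the identity. By~\eqref{eq_or}, the $C^1$ diffeomorphism $\Phi|_\Gamma:\Gamma\to U\cap\pp S$ therefore preserves orientation.

We now use, in this order, Lemma~\ref{lem_graph}(iii) with~\eqref{eq_beta}, the classical theorem on $E$, and Lemma~\ref{lem_key}:
\[
\int_Sd\beta=\lim_{\ve\to0^+}\int_E\Phi_\ve^*d\beta=\lim_{\ve\to0^+}\int_\Gamma\Phi_\ve^*\beta=\int_\Gamma(\Phi|_\Gamma)^*\beta=\int_{\pp S}\beta .\qedhere
\]
\end{proof}

\begin{rem}\label{rem_or}
Cases 3 and 4 use~\eqref{eq_or} only at the point $p$, and Case 3 may be started from any pair $(f,g)$ as in Section~\ref{sub_or}(a). So they prove~\eqref{eq_stokes} near $p$ for the continuous orientation of $\pp S$ that satisfies~\eqref{eq_or} at $p$, whatever choices are made there. At most one orientation of $\pp S$ can satisfy~\eqref{eq_stokes} near a point, as one sees by testing with bump functions times $dw'$ in Case 3, or times $dy_1\wedge\dots\wedge dy_n$ in Case 4. Hence these local orientations agree on overlaps, and the induced orientation is well defined and continuous.
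\end{rem}

\begin{thebibliography}{99}

\bibitem{CET}
{\sc Constantin, P., E, W., and Titi, E.~S.}
\newblock Onsager's conjecture on the energy conservation for solutions of {E}uler's equation.
\newblock {\em Comm. Math. Phys. 165}, 1 (1994), 207--209.

\bibitem{CM}
{\sc Corni, F., and Magnani, V.}
\newblock Area formula for regular submanifolds of low codimension in {H}eisenberg groups.
\newblock {\em Adv. Calc. Var. 16}, 3 (2023), 665--688. Numbering as in arXiv:2002.01433.

\bibitem{DJNV}
{\sc Di~Marco, M., Julia, A., Nicolussi~Golo, S., and Vittone, D.}
\newblock Submanifolds with boundary and {S}tokes' {T}heorem in {H}eisenberg groups.
\newblock {\em Trans. Amer. Math. Soc. 378}, 7 (2025), 4955--4990. Numbering as in arXiv:2403.18675.

\bibitem{DV}
{\sc Di~Marco, M., and Vittone, D.}
\newblock Submanifolds with boundary in sub-{R}iemannian {H}eisenberg groups, 2025.
\newblock arXiv:2508.15634.

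\bibitem{FSSC01}
{\sc Franchi, B., Serapioni, R., and Serra~Cassano, F.}
\newblock Rectifiability and perimeter in the {H}eisenberg group.
\newblock {\em Math. Ann. 321}, 3 (2001), 479--531.

\bibitem{FSSC}
{\sc Franchi, B., Serapioni, R., and Serra~Cassano, F.}
\newblock Regular submanifolds, graphs and area formula in {H}eisenberg groups.
\newblock {\em Adv. Math. 211}, 1 (2007), 152--203.

\bibitem{FTT}
{\sc Franchi, B., Tchou, N., and Tesi, M.~C.}
\newblock Div-curl type theorem, {$H$}-convergence and {S}tokes formula in the {H}eisenberg group.
\newblock {\em Commun. Contemp. Math. 8}, 1 (2006), 67--99.

\bibitem{JNV}
{\sc Julia, A., Nicolussi~Golo, S., and Vittone, D.}
\newblock Area of intrinsic graphs and coarea formula in {C}arnot groups.
\newblock {\em Math. Z. 301}, 2 (2022), 1369--1406.

\bibitem{JP}
{\sc Julia, A., and Pansu, P.}
\newblock Flat compactness of normal currents, and charges in {C}arnot groups, 2023.
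\newblock arXiv:2303.02012.

\bibitem{MT}
{\sc Magnani, V., and Tripaldi, F.}
\newblock Stokes' theorem on positively graded groups, 2026.
\newblock arXiv:2605.23594.

\bibitem{rumin}
{\sc Rumin, M.}
\newblock Formes diff\'{e}rentielles sur les vari\'{e}t\'{e}s de contact.
\newblock {\em J. Differential Geom. 39}, 2 (1994), 281--330.

\bibitem{vittone}
{\sc Vittone, D.}
\newblock Lipschitz graphs and currents in {H}eisenberg groups.
\newblock {\em Forum Math. Sigma 10\/} (2022), Paper No. e6.

\end{thebibliography}

\end{document}
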